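# Uniqueness of asymptotic ℓ_p structure: the case p = ∞, optimal growth of constants, and complementation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All spaces are real, and $X$ is an infinite-dimensional Banach space. Let $\operatorname{cof}(X)$ be its family of closed finite-codimensional subspaces. A space $E$ with a normalized basis $(e_i)_{i\le n}$ is *asymptotic* for $X$, written $E\in\{X\}_n$, if for every $\varepsilon>0$,
$$\forall Y_1\in\operatorname{cof}(X)\ \exists x_1\in S_{Y_1}\ \cdots\ \forall Y_n\in\operatorname{cof}(X)\ \exists x_n\in S_{Y_n}:\quad (x_i)\overset{1+\varepsilon}{\sim}(e_i).$$
We read this as a game between a subspace player and a vector player. Write $\|a\|_E=\|\sum a_ie_i\|$. The space $X$ is *asymptotic-$\ell_p$* if its asymptotic bases are uniformly equivalent to the unit vector bases of $\ell_p^n$.

Consider three suprema over all asymptotic spaces $E$ of $X$.

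- $\Gamma_p(X)=\sup\gamma_p(E)$. Here $\gamma_p(E)=\inf\|U\|\|V\|$, over all $M$ and all $U:E\to\ell_p^M$, $V:\ell_p^M\to E$ with $VU=I$. Thus $\gamma_\infty$ is the absolute projection constant.
- $D_p(X)=\sup d(E,\ell_p^{\dim E})$, where $d$ is the Banach–Mazur distance.
- $\Delta_p(X)$ is defined like $D_p(X)$, using only isomorphisms that are diagonal in the given bases.

Clearly $\Gamma_p\le D_p\le\Delta_p$, and $X$ is asymptotic-$\ell_p$ exactly when $\Delta_p(X)<\infty$.

### Previous results

Maurey, Milman and Tomczak-Jaegermann gave two characterizations of asymptotic-$\ell_p$ spaces.

- **Uniqueness** [MMT, Theorem 3.1]. If $1\le p<\infty$ and $D_p(X)<\infty$, then $X$ is asymptotic-$\ell_p$. The case $p=\infty$ is excluded, and no explicit constant is given.
- **Complementation** [MMT, Theorem 5.3]. Suppose that $X$ has a basis and that its permissible subspaces far enough are uniformly complemented by *permissible* projections, meaning projections built from successively supported functionals. Then $X$ is asymptotic-$\ell_p$ for some $p$. Permissibility of the projections can be dropped if the basis is unconditional [MMT, 5.4.1].

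To my knowledge these are still the best results under hypotheses of this kind. See [BL] for a recent account of asymptotic structure. The later criterion for asymptotic-$\ell_\infty$ spaces in [FOSZ] assumes equivalence of *bases* to the $c_0$ basis, rather than isomorphism of spaces.

### New results

**Theorem A.** Write $C_*=\min(2,C)$. Statements (1)–(3) hold for every asymptotic space $E$ of $X$ and all scalars $a$.

1. If $C=\Gamma_\infty(X)<\infty$, then $X$ is asymptotic-$\ell_\infty$, and
$$\max(\tfrac12,\,2-C^2)\,\|a\|_\infty\le\|a\|_E\le C_*C\,\|a\|_\infty .$$
2. If $1<p<\infty$ and $C=D_p(X)<\infty$, there are $w_i\in[1/C,1]$, depending only on $E$, such that
$$\|(w_ia_i)\|_p\le\|a\|_E\le C\,\|(w_ia_i)\|_p. \tag{1}$$
3. If $C=\Gamma_1(X)<\infty$, then $\|a\|_1/(C_*C^2)\le\|a\|_E\le\|a\|_1$.
4. For every integer $m\ge1$ there is a space $X$ with $D_1(X)\le8m$ and $\Delta_1(X)\ge m^2/4$.

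The uniqueness theorem therefore holds for all $1\le p\le\infty$, with
$$\Delta_p=D_p\quad(1<p<\infty),\qquad \Delta_\infty\le4D_\infty,\qquad \Delta_1\le2D_1^2 .$$
The order of growth is optimal for every $p$, and all constants in (1)–(3) tend to $1$ as $C\to1$. At both endpoints, factorization suffices in place of isomorphism.

**Theorem B.** A Banach space $X$ is asymptotic-$\ell_p$ for some $1\le p\le\infty$ if and only if there is $C$ such that every block subspace of every asymptotic space $E$ is $C$-complemented in $E$.

For the finite-codimensional asymptotic structure, this removes both the basis and the restriction on projections from [MMT, Theorem 5.3]. It also replaces complementation in $X$ by complementation in $E$; see Section 7.

Our proofs use neither of the two theorems quoted above. This matters for $p=1$: in the arXiv version of [MMT], §3.3.4 invokes unconditionality of asymptotic bases, which §3.2.1 establishes only for $p>1$.

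## 2. Unfolding an asymptotic basis

We use the following facts from [MMT, 1.3.3, 1.5, 1.6.3, 1.8.3].

- **(F1)** Asymptotic bases are monotone, so $\|e_i^*\|\le2$. The set $\{X\}_n$ is compact. Normalized block bases of asymptotic bases are asymptotic.
- **(F2)** For all $n$ and $\varepsilon$, the subspace player can force the outcome to be $(1+\varepsilon)$-equivalent to a member of $\{X\}_n$.
- **(F3)** For some $p\in[1,\infty]$, we have $\ell_p^n\in\{X\}_n$ for all $n$. This follows from Krivine's theorem.

A *forest* is a finite rooted forest together with a linear order in which parents precede their children. Roots have level $1$. A *subforest* is a subset closed under taking parents.

A *system of height $n$* assigns to each forest $T$ of height at most $n$ a normed space $E_T$ with basis $(e_t)_{t\in T}$, subject to two conditions:

- isomorphisms of ordered forests induce isometries;
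- for a subforest $T'\subset T$, the inclusion $E_{T'}\to E_T$ and the coordinate projection $E_T\to E_{T'}$ are contractions.

The *branch space* of the system is the space assigned to the chain of length $n$.

The duals $E_T^*$, with the biorthogonal bases, also form a system. The norms of $e_t$ and $e_t^*$ depend only on the level of $t$.

Let $S$ be a set of siblings, where all roots count as siblings. Any subset of $S$, together with the ancestors of $S$, is a subforest. Hence $(e_t)_{t\in S}$ is suppression $1$-unconditional, and the coordinate projection onto its span has norm at most $2$.

**Lemma 1.**

(a) Every $E\in\{X\}_n$ is the branch space of a system consisting of asymptotic spaces of $X$.

(b) If $(e_i),(f_i)\in\{X\}_n$, there is an asymptotic space with basis $e_1,f_1,\dots,e_n,f_n$ that contains both given bases isometrically and in which both coordinate projections are contractive.

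*Proof.* (a) For each $m$, fix a winning strategy for the vector player with $\varepsilon=1/m$. It consists of unit vectors $x^m(Y_1,\dots,Y_i)\in Y_i$. Let $\mathcal U$ be an ultrafilter on $\operatorname{cof}(X)$ containing all sets $\{Y:Y\subset Z\}$ with $Z\in\operatorname{cof}(X)$. Let $\mathcal V$ be a free ultrafilter on $\mathbb N$.

For $T=\{t_1<\dots<t_k\}$, attach a variable $Y_t$ to each node. Let $x_t^m$ be the strategy's answer to the variables along the chain ending at $t$. Define
$$\Big\|\sum a_te_t\Big\|=\lim_{m,\mathcal V}\ \lim_{Y_{t_1},\mathcal U}\cdots\lim_{Y_{t_k},\mathcal U}\Big\|\sum a_tx_t^m\Big\|.$$
Chains give initial segments of $E$. Subforests embed isometrically, because the remaining variables do not occur.

Let $t$ be a leaf, and fix $m$ and the variables preceding $Y_t$. For $z\in X$, let $\Phi(z)$ be the iterated limit of $\|z+\sum_{s\ne t}a_sx^m_s\|$ over the variables following $Y_t$. The function $\Phi$ is convex, continuous and independent of $Y_t$. Since $x_t^m\to0$ weakly along $\mathcal U$, we get $\lim_{Y_t}\Phi(a_tx_t^m)\ge\Phi(0)$. So deleting a leaf is contractive, and hence so is every subforest projection. In particular, the formula defines a norm.

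It remains to see that $E_T$ is asymptotic. The limits above exist in the compact metric space of seminorms on $\mathbb R^T$ dominated by the $\ell_1$ norm. Choose $m$ so that the inner iterated limit is close to the norm of $E_T$. When the opponent plays $Z_j$, choose $Y_{t_j}\subset Z_j$ so that fixing this variable changes the remaining iterated limit very little, and play $x^m_{t_j}$. The outcome is as close to $E_T$ as desired.

(b) Apply the same argument to two interlaced chains, using strategies for $(e_i)$ on one and strategies for $(f_i)$ on the other. ∎

We use two kinds of forests.

**Full forests.** Let $T_N$ have height $n$, with $N$ roots and $N$ children at each node of level less than $n$. In arguments involving $T_N$, implied constants do not depend on $N$.

**Arrays.** An *array* is a finite set $\Omega$ with $n$ linear orders $<_1,\dots,<_n$. It determines a forest with one chain of length $n$ for each $\omega\in\Omega$. Order the nodes first by level, and within level $i$ by $<_i$. Denote the resulting space by $E(\Omega)$ and its basis by $(e_i^\omega)$. Each *column* $(e_i^\omega)_{i\le n}$ is a copy of the basis of $E$, and subsets of $\Omega$ give subforests. Arrays resemble the joint spreading models of [AGLM], but the freedom to use a different order at each level is essential here.

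## 3. Proof of Theorem A(2)

**Claim.** Let $2\le p<\infty$. Suppose that a system satisfies $d(E_T,\ell_p^{|T|})\le C$ for all $T$, and $d([e_t]_{t\in S},\ell_p^{|S|})\le2C$ for all sibling sets $S$. Then its branch space satisfies (1) with some $w_i>0$.

Choose $U:E_{T_N}\to\ell_p$ with $\|Ux\|\le\|x\|\le C\|Ux\|$, and put $f_t=Ue_t$. Let $S$ be a set of $N$ siblings.

For $p>2$ we use a Kadec–Pełczyński type argument, as in [MMT, 3.4]. Let $h\ge0$ with $\|h\|_{p'}\le1$, and put $\delta=\min_{t\in S}\langle|f_t|,h\rangle$. The inequalities of Khintchine and Minkowski, and type $2$ of $\ell_p$, give
$$\frac{\delta}{\sqrt2}\|c\|_2\le\frac1{\sqrt2}\Big\langle\Big(\sum_S c_t^2f_t^2\Big)^{1/2},h\Big\rangle\le\mathbb E\Big\|\sum_S\pm c_tf_t\Big\|_p\le O(1)\|c\|_2 .$$
By unconditionality, $\delta\cdot d([e_t]_{t\in S},\ell_2^N)=O(1)$. Since $d(\ell_p^N,\ell_2^N)=N^{1/2-1/p}$, it follows that $\delta=O(N^{1/p-1/2})$.

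Apply this successively with $h$ proportional to $\sum_{i<j}|f_{t_i}|^{p-1}$. We obtain a branch $t_1,\dots,t_n$ with
$$\big\||f_{t_i}|\wedge|f_{t_j}|\big\|_p^p\le\langle|f_{t_j}|,|f_{t_i}|^{p-1}\rangle=o(1)\qquad(i<j).$$
Thus the $f_{t_i}$ are $o(1)$-perturbations of disjointly supported vectors.

For $p=2$, unconditionality and the parallelogram law give $\|\sum_Sc_tf_t\|=O(\|c\|_2)$. Hence $\sum_S\langle f_t,h\rangle^2=O(\|h\|^2)$ for every $h$. So we can choose a branch with $\langle f_{t_i},f_{t_j}\rangle=o(1)$ for $i\neq j$.

In both cases, let $N\to\infty$ along a subsequence and set $w_i=\lim\|f_{t_i}\|$. This proves the Claim.

For $p\ge2$, apply the Claim to the system of Lemma 1. For $p<2$, apply it with exponent $p'$ to the dual system. This is allowed because $[e_t^*]_{t\in S}$ is $2$-isomorphic to $([e_t]_{t\in S})^*$. Dualizing the resulting estimate, with weights $w_i'$, gives (1) with $w_i=1/(Cw_i')$. Finally, $\|e_i\|=1$ forces $w_i\in[1/C,1]$. ∎

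## 4. Operators with unit diagonal

Call an operator between spaces with given bases *unit-diagonal* if all diagonal entries of its matrix equal $1$. We consider two properties of $X$.

- $P_\infty(K)$: for all $n$, every $E\in\{X\}_n$ admits a unit-diagonal $B:\ell_\infty^n\to E$ with $\|B\|\le K$.
- $P_1(K)$: for all $n$, every $E\in\{X\}_n$ admits a unit-diagonal $A:E\to\ell_1^n$ with $\|A\|\le K$.

**Lemma 2.** Let $E$ be the branch space of a system of height $n$.

(a) If $\|e_t\|\le\kappa$ and $\gamma_\infty(E_T)\le C$ for all $t,T$, there is a unit-diagonal $B:\ell_\infty^n\to E$ with $\|B\|\le\kappa C$.

(b) If $\|e_t^*\|\le\kappa$ and $\gamma_1(E_T)\le C$ for all $t,T$, there is a unit-diagonal $A:E\to\ell_1^n$ with $\|A\|\le\kappa C$.

*Proof.* Part (b) is (a) for the dual system. For (a), factor the identity of $E_{T_N}$ as $VU$ through $\ell_\infty^M$, with $\|U\|\le1/\kappa$ and $\|V\|\le\kappa C+1/N$. Put $f_t=Ue_t$ and $g_t=V^*e_t^*$. Then $|f_t|\le1$, $\|g_t\|_1=O(1)$ and $\langle f_t,g_t\rangle=1$.

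The spaces $E_{T_N}^*$ embed uniformly into $\ell_1$, so they have cotype $2$ uniformly. For a sibling set $S$ and a coordinate $k\le M$, unconditionality gives
$$\Big(\sum_{t\in S}f_t(k)^2\Big)^{1/2}\le O(1)\Big\|\sum_{t\in S}f_t(k)e_t^*\Big\|\le O(1)\|U^*\delta_k\|=O(1).$$
Therefore, when $|S|=N$, the average of $|f_t|$ over $S$ is uniformly $O(N^{-1/2})$. We can thus choose a branch with $\langle|f_{t_j}|,|g_{t_i}|\rangle=O(N^{-1/2})$ for all $i<j$.

Set $\psi_i=f_{t_i}\prod_{j>i}(1-|f_{t_j}|)$. Pointwise,
$$\sum_i|\psi_i|=1-\prod_j(1-|f_{t_j}|)\le1,\qquad|\psi_i-f_{t_i}|\le\sum_{j>i}|f_{t_j}|.$$
Let $B_Na$ be the projection of $V(\sum a_i\psi_i)$ onto the branch. Then $\|B_N\|\le\|V\|$, and the diagonal entries of $B_N$ are $\langle\psi_i,g_{t_i}\rangle=1+o(1)$. Take a cluster point as $N\to\infty$. ∎

**Lemma 3.** If $\Gamma_\infty(X)\le C$, then $P_\infty(C)$ holds. If $\Gamma_1(X)\le C$, then $P_1(C_*C)$ holds.

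*Proof.* The first statement follows from Lemmas 1 and 2. For the second, it suffices to show that $\|e_i^*\|\le C$ for every asymptotic basis. By monotonicity we may assume that $i=n$ is the last index. Choose $y\in[e_j]_{j<n}$ with $\|e_n-y\|=\delta:=1/\|e_n^*\|$.

In the system of Lemma 1, attach many siblings at level $n$ to a chain of length $n-1$. This gives a $1$-spreading, suppression $1$-unconditional sequence $(s_j)$ with $\|s_j-y\|=\delta$. Its initial segments are asymptotic.

The assignment $T\mapsto[s_1,\dots,s_{|T|}]$ is a system of any height $k$, and its coordinate functionals have norm $1$. Lemma 2(b) gives a unit-diagonal $A:[s_j]_{j\le k}\to\ell_1^k$ with $\|A\|\le C$. Hence
$$k\le\mathbb E\Big\|A\sum_{j\le k}\pm s_j\Big\|_1\le C\big(k\delta+\sqrt k\,\|y\|\big).$$
Letting $k\to\infty$ gives $\delta\ge1/C$. ∎

## 5. The case p = ∞

A unit-diagonal operator on a single space gives no uniform upper estimate, as the summing basis shows. We apply $P_\infty(K)$ instead to a block basis indexed by the edges of a graph of large girth.

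**Proposition 4.** If $P_\infty(K)$ holds and $\rho=\min(2,K)$, then $\|a\|_E\le\rho K\|a\|_\infty$ for every asymptotic $E$.

*Proof.* Fix $E\in\{X\}_n$ and its system from Lemma 1.

*Step 1: in every array, $\|e_i^\omega+e_i^{\omega'}\|\le\rho$ for $\omega\ne\omega'$.*

Make $\{1,\dots,N\}$ an array whose $j$-th order is the usual one if $\omega<_j\omega'$, and its reverse otherwise. Every pair in this array is a copy of $\{\omega,\omega'\}$. Its level-$i$ vectors form a suppression $1$-unconditional asymptotic basis. So the rows of the matrix $B=(b_{kl})$ supplied by $P_\infty(K)$ for this basis have $\ell_1$ norm at most $K$.

Some pair $k\neq l$ therefore satisfies $|b_{kl}|+|b_{lk}|\le2K/(N-1)$. Projecting $B(\delta_k+\delta_l)$ onto these two coordinates gives $\|e_i^k+e_i^l\|\le K+2K/(N-1)$. Let $N\to\infty$. The bound $2$ is trivial.

*Step 2: an inequality on graphs.*

Fix $r\ge1$. There is a finite $n$-regular bipartite graph of girth greater than $2r$: take the bipartite double cover of a regular graph of large girth [ES]. Let $\Omega$ be its vertex set. By König's theorem it has a proper edge colouring $c$ with colours $1,\dots,n$.

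For every real function $h$ on the edges and every edge $v$,
$$2|h(v)|\le\sum_{\omega\in\Omega}\Big|\sum_{w\ni\omega}h(w)\Big|+\frac1r\sum_w|h(w)|. \tag{2}$$
To see this, let $\tau(\omega)=(-1)^k(1-k/r)_+$, where $k$ is the distance from $\omega$ to the nearer endpoint of $v$. Then
$$\sum_\omega\tau(\omega)\sum_{w\ni\omega}h(w)=\sum_{w=\{\omega,\omega'\}}h(w)\big(\tau(\omega)+\tau(\omega')\big).$$
The coefficient of $h(v)$ is $2$. No other edge has both endpoints at the same distance $k<r$, since that would create a cycle of length at most $2k+2$. So every other coefficient has modulus at most $1/r$, which proves (2).

*Step 3: the block basis.*

Choose $<_i$ on $\Omega$ so that the endpoints of each edge of colour $i$ are consecutive. For an edge $v=\{\omega,\omega'\}$, put $u_v=e^\omega_{c(v)}+e^{\omega'}_{c(v)}$. These vectors form a block basis in $E(\Omega)$, and $\|u_v\|\le\rho$.

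Apply $P_\infty(K)$ to their normalization and multiply the $v$-th column of the operator by $\|u_v\|$. We get an operator $B$ on $\ell_\infty(\text{edges})$ with
$$B\delta_v=\sum_wb_{wv}u_w,\qquad b_{vv}=1,\qquad\|B\|\le\rho K.$$
Let $\phi\in E^*$ have norm $1$, and put $\phi_i=\phi(e_i)$. Compose $B$ with the projection onto column $\omega$, and then with $\phi$ or with a coordinate functional. This gives, for every vertex $\omega$ and every edge $w'$,
$$\sum_v\Big|\sum_{w\ni\omega}\phi_{c(w)}b_{wv}\Big|\le\rho K,\qquad\sum_v|b_{w'v}|\le2\rho K .$$
Apply (2) to $h(w)=\phi_{c(w)}b_{wv}$ and sum over $v$. Each colour has $|\Omega|/2$ edges, so
$$|\Omega|\sum_i|\phi_i|\le|\Omega|\rho K+\frac{n|\Omega|\rho K}{r}.$$
Divide by $|\Omega|$ and let $r\to\infty$. Then $\sum|\phi_i|\le\rho K$, as required. ∎

**Proof of Theorem A(1).** Lemma 3 and Proposition 4 give the upper bound, and (F1) gives the lower bound $\frac12\|a\|_\infty$. If $|a_k|=\|a\|_\infty$, let $a'$ be $a$ with all signs except the $k$-th reversed. Then $2|a_k|\le\|a\|_E+\|a'\|_E\le\|a\|_E+C^2|a_k|$. ∎

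## 6. The case p = 1

Fix $E\in\{X\}_n$ and its system. For $x\in E(\Omega)$, let $x^\omega\in E$ denote its $\omega$-th column.

**Lemma 5.** Assume $P_1(K)$. For every array $\Omega$ there is a unit-diagonal $n\times n$ matrix $A$ such that $\sum_\omega\|Ax^\omega\|_1\le K\|x\|$ on $E(\Omega)$.

*Proof.* Give products of arrays the $n$ lexicographic orders. Choosing one point from each fibre $\{\omega\}\times\Omega'$ of $\Omega\times\Omega'$ yields a copy of $\Omega$.

First let $|\Omega'|=N$ and apply $P_1(K)$ to $E(\Omega\times\Omega')$. The moduli of the matrix entries sum to at most $Kn|\Omega|N$. Choose one point from each fibre independently and uniformly. The entries linking different chosen points have expected total modulus at most $Kn|\Omega|/N$. Compress the operator to a choice achieving this bound, and let $N\to\infty$. For every array $\Omega$, we obtain unit-diagonal matrices $A^\omega$ with
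$$\sum_\omega\|A^\omega x^\omega\|_1\le K\|x\|.$$

Next, every $r$-colouring of $\Omega^r=\Omega\times\Omega^{r-1}$ has a monochromatic copy of $\Omega$. Indeed, either every fibre contains the last colour, or some fibre misses it and induction applies.

Partition $[-K,K]^{n\times n}$ into $r$ sets of diameter at most $\eta$. Apply the first part to $\Omega^r$, and colour each point by the set containing its matrix. On a monochromatic copy of $\Omega$, the matrices agree up to $\eta$. Let $\eta\to0$ and use compactness. ∎

The next proof places a discrete Sobolev space inside a block subspace. It is inspired by Kislyakov's use of Sobolev embeddings to prove non-isomorphism results [K].

**Proposition 6.** Assume $P_1(K)$ and one of the following:

(a) $\Gamma_1(X)\le C$;

(b) block subspaces of asymptotic spaces are $C$-complemented in those spaces.

Then $\|a\|_1\le CK\|a\|_E$.

*Proof.* Let $\|a\|_1=1$ and $\epsilon=\|a\|_E$. Fix $m\ge3$. Put $Q=\{-1,1\}^m$, and let $v^j$ be $v\in Q$ with its $j$-th sign reversed. All finite sets below carry the uniform probability.

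*The block subspace.* Let $\Omega=Q\times\{1,\dots,m\}^n$, with points $\omega=(v,\xi)$. Choose $<_i$ so that the fibres of $(v,\xi)\mapsto v^{\xi_i}$ are intervals. Then the vectors
$$[f_1,\dots,f_n]=\frac1{|\Omega|}\sum_{\omega}\sum_if_i(v^{\xi_i})\,e_i^\omega,\qquad f_i:Q\to\mathbb R,$$
form a block subspace $G$ of $E(\Omega)$.

Define $\mathcal N(f)=\min_{h}\mathbb E_{v,j}|f(v^j)-h(v)|$, where $h$ ranges over functions on $Q$. Lemma 5 gives
$$K\|[f_1,\dots,f_n]\|\ge\sum_k\mathbb E\Big|\sum_iA_{ki}f_i(v^{\xi_i})\Big|\ge\sum_k\mathcal N(f_k). \tag{3}$$
For the last step, condition on $(\xi_i)_{i\ne k}$ and use $A_{kk}=1$.

*A Sobolev inequality.* Let $H\subset L_2(Q)$ be spanned by the $q=\binom m2$ characters $v_kv_l$ with $k<l$. Let $\Pi$ be the orthogonal projection onto $H$, and put $\theta=m/(m-2)$. We claim that
$$\|\Pi f\|_2\le\theta\sqrt q\,\mathcal N(f). \tag{4}$$
Take a minimizing $h$ and put $b_j=\mathbb E_v|f(v^j)-h(v)|$, so that $\sum b_j=m\mathcal N(f)$. For $S=\{k,l\}$, the Walsh coefficients satisfy
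$$|\hat f(S)+\hat h(S)|\le\min(b_k,b_l)\le\sqrt{b_kb_l},\qquad|\hat f(S)-\hat h(S)|\le\min_{j\notin S}b_j\le\theta\mathcal N(f).$$
Hence $2\|\Pi f\|_2\le(m/\sqrt2+\theta\sqrt q)\,\mathcal N(f)$. Since $m/\sqrt2\le\theta\sqrt q$, this gives (4).

*A factorization.* Define $J:H\to G$ and $R:G\to H$ by
$$Jf=[a_1f,\dots,a_nf],\qquad R[f_1,\dots,f_n]=\sum_k\operatorname{sgn}(a_k)\,\Pi f_k .$$
Then $RJ=I_H$, and $\|R\|\le K\theta\sqrt q$ by (3) and (4).

As a map into $E(\Omega)$, the operator $J$ factors as $J_2J_1$ through $L_1(Q)\oplus_1L_1(Q\times\{1,\dots,m\})$, where
$$J_1f=\big(\epsilon f,\ (f(v^j)-f(v))_{v,j}\big),$$
$$J_2(h,h')=\frac1{|\Omega|}\sum_\omega\sum_ia_i\Big(\frac{h(v)}\epsilon+h'(v,\xi_i)\Big)e_i^\omega .$$
The triangle inequality gives $\|J_2\|\le1$.

Fix $C'>C$. In case (a), factor $I_G=VU$ through some $\ell_1^M$, with $\|U\|\le1$ and $\|V\|\le C'$, and put $\alpha=UJ$, $\beta=RV$. In case (b), take a projection $P$ of $E(\Omega)$ onto $G$ with $\|P\|\le C$, and put $\alpha=J_1$, $\beta=RPJ_2$. In both cases $I_H=\beta\alpha$ is a factorization through a space $\ell_1^M$, with
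$$\|\alpha f\|\le\|J_1f\|,\qquad\|\beta\|\le C'K\theta\sqrt q .$$

*The trace.* Let $\alpha_\mu\in H$ represent the coordinates of $\alpha$, and let $g$ be a standard Gaussian vector in $H$. The variables $g(v)$ and $g(v^j)-g(v)$ have variances $q$ and $4(m-1)$. Therefore
$$q=\operatorname{tr}(\beta\alpha)\le\|\beta\|\sum_\mu\|\alpha_\mu\|_2=\|\beta\|\sqrt{\pi/2}\ \mathbb E\|\alpha g\|\le C'K\theta\sqrt q\,\big(\epsilon\sqrt q+2\sqrt{m-1}\big).$$
Divide by $q$, and let $m\to\infty$ and $C'\to C$. We obtain $1\le CK\epsilon$. ∎

Lemma 3 and Proposition 6(a) prove **Theorem A(3)**.

## 7. Proof of Theorem B

Block subspaces of $\ell_p^n$ are $1$-complemented, so the condition is necessary.

For sufficiency, take $p$ from (F3). We begin with the graph subspaces of [LT] and [MMT, 5.5]. Given $E\in\{X\}_n$, Lemma 1(b) provides an asymptotic space $E\oplus\ell_p^n$ with interlaced bases. For $\lambda>0$, the set $\{(x,\lambda x):x\in\mathbb R^n\}$ is a block subspace. Let $P$ be a projection onto it with $\|P\|\le C$, and write
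$$P(x,0)=(Ax,\lambda Ax),\qquad P(0,\lambda x)=(Bx,\lambda Bx).$$
Then $A+B=I$, and
$$\|A\|_{E\to\ell_p}\le C/\lambda,\qquad\|B\|_{\ell_p\to E}\le C\lambda,\qquad\|B\|_{\ell_p\to\ell_p}\le C.$$

For $\lambda=1/(4C)$ we have $|B_{ii}|\le\frac12$, so $A_{ii}\ge\frac12$. Divide the rows of $A$ by their diagonal entries to get $A'$. For $\lambda=2C$ we have $|A_{ii}|\le\frac12$, so $B_{ii}\ge\frac12$. Divide the columns of $B$ by their diagonal entries to get $B'$. The matrices $A'$ and $B'$ are unit-diagonal, have norm at most $2(C+1)$ on $\ell_p^n$, and satisfy
$$\|A'\|_{E\to\ell_p}\le8C^2,\qquad\|B'\|_{\ell_p\to E}\le4C^2 .$$

If $p=\infty$, then $P_\infty(4C^2)$ holds and Proposition 4 applies. If $p=1$, then $P_1(8C^2)$ holds and Proposition 6(b) applies.

If $1<p<\infty$, construct $A'$ and $B'$ for $E_{T_N}$ in place of $E$. Their rows and columns are bounded in $\ell_s$, where $s=\max(p,p')<\infty$. Choosing one node at a time, we find a branch on which all off-diagonal entries of both matrices are $O(N^{-1/s})$. Their compressions to this branch tend to the identity. Hence
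$$(8C^2)^{-1}\|a\|_p\le\|a\|_E\le4C^2\|a\|_p .\qquad∎$$

**Comparison with [MMT].** Suppose that permissible subspaces far enough are $C$-complemented in $X$, by arbitrary projections. This means that, for each $k$, the subspace player can force the outcome of the $k$-round game to span a $C$-complemented subspace of $X$.

Take a block basis of length $k$ in an asymptotic space $E$. Let the subspace player repeat each move of this strategy throughout a block, treating the normalized blocks as the opponent's moves. Let the vector player follow a strategy for $E$. The resulting block span is $C$-complemented in $X$, hence in the span of the outcome. Letting $\varepsilon\to0$ gives the hypothesis of Theorem B.

## 8. The quadratic loss at p = 1

We prove Theorem A(4) using the Kadets–Werner version of the Bourgain–Rosenthal space ([BR], [KW, Theorem 2.5]; see also [B]). This is a closed subspace $Y\subset L_1[0,1]$ with the Daugavet property whose unit ball is relatively compact in measure. By [S], every nonempty relatively weakly open subset of $B_Y$ has diameter $2$. So for each $b\in B_Y$, the set
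$$Z(b)=\{y\in Y:\ \|b+y\|_1\le1,\ \|y\|_1\ge3/4\}$$
has $0$ in its weak closure.

### Construction

Let $Q_N$ be the dyadic conditional expectations. Inductively choose $b_k\in B_Y$, finite sets $\Lambda_k\subset Z(b_k)$, and integers $0=N_0<N_1<\cdots$ such that:

1. for any $k$ functionals in $B_{Y^*}$, some $y\in\Lambda_k$ makes all of them smaller than $1/k$ in modulus;
2. $\|(Q_{N_k}-Q_{N_{k-1}})y\|_1\ge\frac12$ for $y\in\Lambda_k$;
3. the point $0$, and each point $b_k+y$ with $y\in\Lambda_k$, occurs infinitely often in $(b_l)$.

Weak\* compactness of $(B_{Y^*})^k$ gives a finite set with the first property inside $\{y\in Z(b_k):\|Q_{N_{k-1}}y\|_1\le\frac18\}$. A large $N_k$ gives the second property. The third is bookkeeping.

Let $W=(\bigoplus_k\operatorname{span}\Lambda_k)_{\ell_1}$, and let $\sigma:W\to Y$ sum the coordinates. Put
$$\nu(y)=\sup_k\|(Q_{N_k}-Q_{N_{k-1}})y\|_1\le2\|y\|_1 .$$
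Thus $\nu(y)$ is the norm of a bounded linear image of $y$ in a $c_0$-sum of finite-dimensional spaces. Let $X$ be $W$ with the equivalent norm
$$\|x\|=\max\big\{\nu(\sigma x),\ \|\sigma x\|_1/m,\ \|x\|_W/m^2\big\}.$$

### The bound Δ₁(X) ≥ m²/4

Play $m^2$ rounds. At round $i$, take a large $k$ with $b_k=\sigma(x_1+\dots+x_{i-1})$. Let $x_i$ be an element of $\Lambda_k$ placed in coordinate $k$. By the first property and Hahn–Banach, $x_i$ can be chosen arbitrarily close to any given finite-codimensional subspace.

We have $\|x_i\|\ge\frac12$, $\|x_i\|_W\le2$ and $\|\sigma\sum x_i\|_1\le1$. So $\|\sum x_i\|\le2$.

Play normalized small perturbations of these vectors against the strategies in (F2). By compactness, there are an asymptotic $E$ and scalars $a$ with $\|a\|_1\ge m^2/2$ and $\|a\|_E\le2$. A normalized basis at diagonal distance $\Delta$ from the $\ell_1$ basis satisfies $\|a\|_1\le\Delta\|a\|_E$. Hence $\Delta_1(X)\ge m^2/4$.

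### The bound D₁(X) ≤ 8m

Let $E\in\{X\}_n$, and follow a strategy for $E$ with error $\eta$. At round $j$, the possible answers form a normalized weakly null net. Pass to a subnet whose images under $\sigma$ converge in measure to some $z_j\in L_1$.

For a choice $x_j$ from this subnet, put
$$y_j=\sigma x_j,\qquad d_j=y_j-z_j,\qquad S_j=\{|d_j|>\eta\}.$$
Along the subnet, $d_j\to0$ in measure and $d_j\to-z_j$ weakly. We may therefore choose $x_j$ so that
$$\|z_j\|_1\le\|d_j\|_1+\eta,\qquad\int_{S_j}\Big(|z_j|+\sum_{i<j}|y_i|\Big)\le\eta .$$
By a gliding hump argument, we also arrange that the $x_j$ are $\eta$-close to disjointly supported vectors in $W$. We arrange the same for the images of the $y_j$ in the $c_0$-sum.

The functions $\psi_i=\operatorname{sgn}(d_i)\,1_{S_i\setminus\bigcup_{j>i}S_j}$ have disjoint supports. So the matrix $M_{ij}=\int\psi_iy_j$ satisfies $\|Ma\|_1\le\|\sum a_jy_j\|_1$. Moreover,
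$$|M_{ij}|\le\eta\quad(i>j),\qquad M_{jj}=\|d_j\|_1+O(\eta),$$
$$\sum_{i<j}|M_{ij}|\le\int_{S_j^c}|y_j|\le\|z_j\|_1+\eta\le M_{jj}+O(\eta),$$
and $\nu(y_j)\le2\|y_j\|_1\le4M_{jj}+O(\eta)$.

Let $\eta\to0$ along a subsequence, and put $w_j=\lim\|x_j\|_W$. The limiting matrix $M$ is upper triangular, satisfies $\sum_{i<j}|M_{ij}|\le M_{jj}$, and
$$\max\Big\{\frac{\|Ma\|_1}m,\ \frac{\sum w_j|a_j|}{m^2}\Big\}\le\|a\|_E\le\max\Big\{4\max_jM_{jj}|a_j|,\ \frac{\sum w_j|a_j|}m\Big\}.$$

Put $A=M+\operatorname{diag}(w)/m$. The left inequality gives $\|Aa\|_1\le2m\|a\|_E$. For each $k$, summing only over the rows $i\ge k$ gives
$$\|Aa\|_1\ge\sum_{j\ge k}|a_j|\Big(A_{jj}-\sum_{k\le i<j}|M_{ij}|\Big)\ge M_{kk}|a_k|+\frac1m\sum_{j\ge k}w_j|a_j| .$$
Hence $\|a\|_E\le4\|Aa\|_1$, and so $d(E,\ell_1^n)\le8m$. ∎
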